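\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
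\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vortex Fluctuations at Negative Temperature and Fixed Energy]
{Equilibrium Fluctuations of Point Vortex Dynamics:\\
Sharp Temperature Range and Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a neutral system of $N$ point vortices in a smooth, simply connected
bounded domain. Under the Canonical Gibbs ensemble, the space-time fluctuation
field converges along subsequences to an Energy-Enstrophy solution of the
2-dimensional Euler equations if and only if $\beta>-b_*$, where
$b_*\in(8\pi,16\pi]$ is the best constant in an inequality of Moser-Trudinger
type. On thin domains $b_*=16\pi$, so the result covers every temperature at which
the ensemble exists. We also prove the corresponding limit theorem for the
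Microcanonical ensemble on the exact energy surface $H=NE$, for every real $E$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The 2D Euler equations in vorticity form,
\begin{equation}\label{eq:euler}\tag{2dE}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,
\end{equation}
conserve energy and enstrophy. They therefore preserve, at least formally, the
Gaussian \emph{Energy-Enstrophy measures}
\begin{equation*}
d\mu_\beta(\omega)=\frac1{Z_\beta}
\exp\pa{-\frac\beta2\int|u|^2dx-\frac12\int\omega^2dx}d\omega .
\end{equation*}
Albeverio and Cruzeiro \cite{AC} constructed stationary weak solutions with
Gaussian marginals. Flandoli \cite{Fla} obtained such solutions, on the torus and
for $\beta=0$, as limits of independent point vortices. Grotto, Luongo and Romito
\cite{GLR}, building on the fixed-time result of \cite{GR}, obtained them for all
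$\beta\geq0$ from Gibbs ensembles of vortices in a convex domain.

Onsager's theory of coherent structures \cite{Ons49}, however, concerns negative
temperatures, and it is formulated at fixed energy. The aim of this paper is to
treat both cases. We determine exactly the set of $\beta\in\R$ for which the
theorem of \cite{GLR} holds, and we prove its microcanonical version at every
energy of the fluctuation scale.
\bigskip

Let $D\subset\R^2$ be a bounded, simply connected domain with smooth boundary and
unit area. Let $G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)$ be its Dirichlet Green
function, and set $\gamma(x)=g(x,x)$. For $N$ even and intensities $\xi_i=(-1)^i$,
the Point Vortex (PV) system at the fluctuation scale is
\begin{equation}\label{eq:pv}\tag{PV}
\dot x_i=\frac1{\sqrt N}\sum_{j\neq i}\xi_j\nabla_x^\perp G(x_i,x_j)
+\frac{\xi_i}{2\sqrt N}\nabla^\perp\gamma(x_i),\qquad i=1,\dots,N.
\end{equation}
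Its Hamiltonian, rescaled energy and \emph{fluctuation field} are
\begin{equation*}
H=\sum_{i<j}\xi_i\xi_jG(x_i,x_j)+\frac12\sum_i\gamma(x_i),\qquad
\E_N=\frac HN,\qquad
\omega^N_t=\frac1{\sqrt N}\sum_i\xi_i\delta_{x_i(t)}.
\end{equation*}
We sample the initial positions from the Canonical or the Microcanonical ensemble,
\begin{equation}\label{eq:ensembles}
d\nu^N_\beta=\frac1{Z^N_\beta}e^{-\beta\E_N}d\x,\qquad
d\nu^{N,E}=\frac1{q_N(E)}\delta(\E_N-E)\,d\x.
\end{equation}

The Mean Field limit at negative temperature goes back to \cite{CLMP,Kie}; see
\cite[Section 5.3]{Lions} for two species. Fluctuations require a bound on
$Z^N_\beta$ that is uniform in $N$. Recent bounds of this kind for repulsive
interactions are in \cite{DGR1,WZ}. For small negative $\beta$ on the torus, Grotto
\cite{Gro} proved such a bound and a fixed-time Central Limit Theorem, for one and
for two species; see also \cite{DGR1}. Delgadino, Gvalani and Rosenzweig
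\cite{DGR2} then showed, for one species on the torus, that the bound holds below
the best constant of the logarithmic Hardy-Littlewood-Sobolev inequality. This
extends a principle established in \cite{RW} for bounded kernels. Together with the
reduction to one species in \cite{Gro}, it covers the neutral gas on the square
torus for $\beta>-8\pi$. These negative temperature results do not treat Dirichlet
boundaries or the dynamics \eqref{eq:pv}.

On the microcanonical side, the limit of the density of states $q_N$ was computed
in \cite{PL,EA}; for convergence in distribution of the energy see \cite{OR,FL}.
Euler flows on level sets of the renormalized energy were studied on the torus by
Cipriano \cite{Cip}. The closest limit theorem is due to Flandoli and Luo
\cite{FL}, who condition vortices on the torus to an energy window $\E_N\in[a,b]$
of fixed width. That event has probability bounded from below, whereas an energy
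surface has probability zero.

Our results, stated precisely in Section \ref{sec:prelim}, are the following.
\begin{enumerate}
\item Theorem \ref{thm:canonical} shows that the conclusion of \cite{GLR} holds
\emph{if and only if} $\beta>-b_*$, where
\begin{equation}\label{eq:bstar}
b_*=\inf_{0\neq u\in H^1_0(D)}\frac{\int_D|\nabla u|^2}{\Lambda(u)},\qquad
\Lambda(u)=\log\int_De^u+\log\int_De^{-u}.
\end{equation}
One always has $b_*>8\pi$. On thin domains $b_*=16\pi$, the value at which the
ensemble ceases to exist. Convexity of $D$ is not needed, a single subsequence
serves for all $\beta$, and the limit conserves the renormalized energy.
\item Theorem \ref{thm:micro} shows that $q_N$ converges uniformly. It also shows,
for \emph{every} $E\in\R$, that the fluctuation field under $\nu^{N,E}$ converges
along subsequences to a stationary solution of \eqref{eq:euler} with renormalized
energy exactly $E$.
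\end{enumerate}
As in \cite{Fla,GLR}, convergence of trajectories holds along subsequences. We do
not address uniqueness of the limiting dynamics.

\section{Background Material and Main Results}\label{sec:prelim}

\subsection{Notation and Function Spaces}
Throughout, $N\geq32$ is even and $\x=(x_1,\dots,x_N)$. Positive constants $c,C$
never depend on $N$. We write $R=\diam D$, and $d(x)$ for the distance from $x$ to
$\partial D$. Kernels are identified with integral operators, and $\norm{\cdot}_p$
is the norm of $L^p(D)$ or $L^p(D^2)$. We set $Mu=u-\int_Du$ and
$\Var u=\norm{Mu}_2^2$. Test functions belong to $\D=C_c^\infty(D)$ or to
$\D_2=C_c^\infty(D^2\smallsetminus\set{x=y})$.

For $s>0$, $H^{-s}$ is the dual of $H^s_0(D)$. We use the Polish spaces
\begin{equation*}
H^{-1-}=\bigcap_{s>1}H^{-s},\qquad \XX=C(\R;H^{-1-}),
\end{equation*}
the latter with locally uniform convergence.

The entropy $\Ent(\rho)=\int_D\rho\log\rho\geq0$ of a probability density satisfies
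\begin{equation}\label{eq:entropyineq}
\brak{\rho,v}\leq\Ent(\rho)+\log\int_De^v .
\end{equation}
For martingale differences $d_i$ with values in a Hilbert space and $p\geq2$,
Burkholder's inequality \cite{Bur} gives
\begin{equation}\label{eq:burk}
\Big\|\sum_id_i\Big\|_{L^p}^2\leq C_p\sum_i\norm{d_i}_{L^p}^2 .
\end{equation}

\subsection{Green Functions}
By the maximum principle,
\begin{equation}\label{eq:green}
\begin{gathered}
0\leq G(x,y)\leq\frac1{2\pi}\log\frac R{|x-y|},\qquad
|\nabla_xg(x,y)|\leq\frac1{2\pi d(x)},\\
\log d(x)\leq2\pi\gamma(x)\leq\log R .
\end{gathered}
\end{equation}
A conformal map $\Phi$ from the unit disc $\DD$ onto $D$ extends to a smooth
diffeomorphism of the closures \cite[Chapter 3]{Pom}. We have
$2\pi\gamma(\Phi(z))=\log\big((1-|z|^2)|\Phi'(z)|\big)$, and $G(\Phi(z),\Phi(w))$
equals
\begin{equation*}
G_\DD(z,w)=\frac1{2\pi}\log\frac{|1-z\bar w|}{|z-w|}=\frac1{4\pi}\log(1+\tau),
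\qquad \tau=\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}.
\end{equation*}
In particular $\gamma\to-\infty$ at $\partial D$. Since $|1-z\bar w|\geq|z-w|$,
derivatives of $G_\DD$ of order $k\geq1$ are $O(|z-w|^{-k})$. We shall use that
\begin{equation}\label{eq:gradgreen}
|\nabla_xG(x,y)|\leq\frac C{|x-y|},\qquad
\nabla\gamma(x)\cdot\nabla_x^\perp G(x,y)\in L^1(D^2).
\end{equation}
To check the second claim, pass to the disc and let $\theta=\arg z$. The function
is bounded by $C|z-w|^{-1}+C(1-|z|^2)^{-1}|\partial_\theta G_\DD|$, and
\begin{equation*}
|\partial_\theta G_\DD|\leq\frac1{|z-w|}\frac\tau{1+\tau}
\leq\frac{\tau^{1/4}}{|z-w|}\leq\frac{(1-|z|^2)^{1/4}}{|z-w|^{3/2}}.
\end{equation*}

Let $\lambda_1\leq\lambda_2\leq\dots$ be the Dirichlet eigenvalues of $-\Delta$.
Let $\kappa_1\geq\kappa_2\geq\dots$ be the eigenvalues of $MGM$ on functions of
zero average, with orthonormal eigenfunctions $\psi_k$. The min-max principle gives
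$\lambda_{k+1}^{-1}\leq\kappa_k\leq\lambda_k^{-1}$, so $\sum\kappa_k^2<\infty$ and
$\sum\kappa_k=\infty$ by Weyl's law. We set
\begin{equation*}
\lambda_*=\frac1{\kappa_1}=\min_{0\neq u\in H^1_0(D)}\frac{\norm{\nabla u}_2^2}{\Var u}.
\end{equation*}

\subsection{Point Vortex Dynamics and Statistical Ensembles}
Let $O\subset D^N$ be the set of configurations of distinct points. System
\eqref{eq:pv} generates a local flow $T_t:O_t\to O_{-t}$ between open subsets of
$O$, which preserves $H$ and Lebesgue measure. Global existence for Lebesgue-almost
every datum is known \cite{DP,Don}, but energy surfaces are Lebesgue-null. We
therefore adapt the Lyapunov argument of \cite{DP}.

\begin{lemma}\label{lem:flow}
Let $\nu$ be a probability measure on $O$ such that $T_t$ maps $\nu|_{O_t}$ to
$\nu|_{O_{-t}}$ for all $t$. If its three-vortex marginals have bounded densities,
then $\nu$-almost every solution of \eqref{eq:pv} is global, and $\nu$ is invariant.
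\end{lemma}

\begin{proof}
The function $Y=\sum_{i<j}G(x_i,x_j)-\sum_i\gamma(x_i)$ has compact sublevel sets
in $O$. Since $v\cdot v^\perp=0$, its derivative $\dot Y$ along \eqref{eq:pv} is a
linear combination of
\begin{equation*}
\nabla_xG(x_i,x_j)\cdot\nabla_x^\perp G(x_i,x_k),\qquad
\nabla\gamma(x_i)\cdot\nabla_x^\perp G(x_i,x_j),
\end{equation*}
with $i,j,k$ distinct. Thus $\dot Y\in L^1(\nu)$ by \eqref{eq:gradgreen}, and
$\int_{-T}^T\int_{O_t}|\dot Y|\circ T_t\,d\nu\,dt<\infty$ for every $T$. Hence
almost every solution stays in a compact subset of $O$ for bounded times.
\end{proof}

In particular, every probability density that is a function of $H$ is invariant.
The next statement locates the threshold \eqref{eq:bstar}.

\begin{proposition}\label{prop:threshold}
One has $8\pi<b_*\leq\min(16\pi,\lambda_*)$. If $b_*<\min(16\pi,\lambda_*)$, the
infimum in \eqref{eq:bstar} is attained. If $\lambda_1\geq32\pi e^2$, then
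$b_*=16\pi$.
\end{proposition}

For example, $b_*=16\pi$ whenever $D$ lies in a strip of width $1/9$, since then
$\lambda_1\geq81\pi^2$. For the disc of unit area, instead,
$b_*\leq\lambda_2<14.7\pi$.

The limit theorems rest on two uniform estimates, one for each ensemble.

\begin{theorem}\label{thm:partition}
If $\beta>-b_*$, then $\limsup_{N\to\infty}Z^N_\beta<\infty$.
\end{theorem}

\begin{theorem}\label{thm:fourier}
There are $C,N_0$, depending only on $D$, with the following property. Let
$N\geq N_0$, let $I$ be a set of at least $N/4$ indices, and let
$a_i:D\to\mathbb C$ be measurable with $|a_i|\leq1$. Then, for all distinct
positions $(x_j)_{j\notin I}$ and all $t\in\R$,
\begin{equation*}
\Big|\int_{D^I}e^{it\E_N(\x)}\prod_{i\in I}a_i(x_i)\,dx_i\Big|\leq\frac C{1+t^2}.
\end{equation*}
\end{theorem}

These three statements are proved in Section \ref{sec:bounds}. The methods are as
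follows.
\begin{itemize}
\item For Theorem \ref{thm:partition} we reveal the vortices one at a time and use
the chain rule for entropy, in the manner of Dupuis and Ellis \cite{DE}; compare
also \cite{BG}. The empirical measure splits into a predictable part, controlled by
\eqref{eq:bstar}, and a martingale, controlled scale by scale. That a Mean Field
inequality should imply a uniform bound is the principle of \cite{RW,DGR2}. Our
proof does not use the box decomposition of \cite{DGR2} or the cluster expansions
of \cite{GLR,Gro}.
\item For Theorem \ref{thm:fourier} we keep only the interaction between two groups
of vortices. For $|t|\leq N^2$ we use G\"otze's symmetrization \cite{Got}. For
larger $t$ we use a quantitative form of H\"ormander's $L^2$ argument for
oscillatory integrals \cite{Hor}.
\end{itemize}

\subsection{Gaussian Analysis and Renormalized Energy}
Microcanonical limits are singular with respect to white noise, so double
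stochastic integrals must be defined for a wider class of laws. We do this by
approximation, following \cite{Fla}. A probability measure $\mu$ on $H^{-1-}$ is
\emph{admissible} if, for some $p\in[2,\infty)$,
\begin{equation*}
\norm{\brak{\omega\otimes\omega,f}}_{L^2(\mu)}\leq C\norm{f}_p,\qquad f\in\D_2.
\end{equation*}
The map $f\mapsto\brak{\omega\otimes\omega,f}$ then extends by density to a bounded
map $f\mapsto I^2_\omega(f)$ from $L^p(D^2)$ to $L^2(\mu)$. The \emph{renormalized
energy} is
\begin{equation*}
\E(\omega)=\frac12I^2_\omega(G)+\frac12\int_D\gamma .
\end{equation*}

Let $\mu_0$ be the centered Gaussian law with covariance $M$, that is white noise
of zero average. It is admissible, and $I^2_\omega(f)+\int_{D^2}f$ is the double
Wiener integral of $(M\otimes M)f$. Hence, under $\mu_0$,
\begin{equation}\label{eq:chaos}
\E=e_0+\frac12\sum_k\kappa_k(\zeta_k^2-1),\qquad
e_0=\frac12\int_D\gamma-\frac12\int_{D^2}G,
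\end{equation}
where the coordinates $\zeta_k$ of $\omega$ along $\psi_k$ are independent standard
Gaussians. Thus $Z_\beta=\int e^{-\beta\E}d\mu_0$ is finite if and only if
$\beta>-\lambda_*$. In that range the Energy-Enstrophy measure, normalized so as to
match $H$, is
\begin{equation*}
d\mu_\beta=Z_\beta^{-1}e^{-\beta\E}d\mu_0 .
\end{equation*}
It is centered Gaussian with covariance $M(I+\beta MGM)^{-1}M$. It is admissible by
H\"older's inequality and the equivalence of moments in a Wiener chaos, and it
defines the same $I^2_\omega$ as $\mu_0$.

By \eqref{eq:chaos} the characteristic function of $\E$ is integrable, so $\E$ has
a continuous density $q$ under $\mu_0$. Moreover $q>0$ on $\R$. Indeed,
$\sum_{k\leq3}\kappa_k\zeta_k^2$ has a bounded continuous density, positive on
$(0,\infty)$, and the rest of the series is unbounded below because
$\sum\kappa_k=\infty$.

\subsection{Weak Vorticity Formulation}
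For $\phi\in\D$, the symmetrization of Delort and Schochet \cite{Sch} leads to
\begin{gather*}
F_\phi(x,y)=\tfrac12\nabla\phi(x)\cdot\nabla_x^\perp G(x,y)
+\tfrac12\nabla\phi(y)\cdot\nabla_y^\perp G(x,y),\\
f_\phi=\tfrac12\nabla\phi\cdot\nabla^\perp\gamma .
\end{gather*}
Here $F_\phi$ is the kernel denoted $H_\phi+h_\phi$ in \cite{GLR}. Extended by
zero, $\nabla\phi$ is Lipschitz on $\R^2$, and
$|\nabla\phi(x)|\leq C\norm{\phi}_{C^2}d(x)$. So \eqref{eq:green} and an
integration by parts give
\begin{equation}\label{eq:Fphi}
\norm{F_\phi}_\infty+\norm{f_\phi}_\infty\leq C\norm{\phi}_{C^2},\qquad
\int_Df_\phi=0.
\end{equation}
Set
\begin{equation*}
J^N(f)=\frac1N\sum_{i\neq j}\xi_i\xi_jf(x_i,x_j),\qquad
L^N(\psi)=\frac1N\sum_i\psi(x_i),
\end{equation*}
with a subscript $t$ when these are evaluated along \eqref{eq:pv}. Then
\begin{equation}\label{eq:discrete}
\frac d{dt}\brak{\omega^N_t,\phi}=J^N_t(F_\phi)+L^N_t(f_\phi),\qquad
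\E_N=\frac12J^N_t(G)+\frac12L^N_t(\gamma).
\end{equation}

\begin{definition}\label{def:solution}
Let $\mu$ be admissible. A $\mu$-solution of \eqref{eq:euler} is a stationary
process with paths in $\XX$ and single-time law $\mu$ such that, for every
$\phi\in\D$, almost surely
\begin{equation}\label{eq:weak}
\brak{\omega_t-\omega_0,\phi}=\int_0^tI^2_{\omega_s}(F_\phi)\,ds
\qquad\text{for all }t\in\R.
\end{equation}
It is conservative if, for each $t$, $\E(\omega_t)=\E(\omega_0)$ almost surely.
\end{definition}

Taking expectations in \eqref{eq:weak} shows that $I^2_\omega(F_\phi)$ is centered.
For $\mu=\mu_\beta$ it is therefore the double stochastic integral with respect to
$\mu_\beta$. Thus $\mu_\beta$-solutions are Energy-Enstrophy solutions in the sense
of \cite{GLR}.

\subsection{Main Results}
Let $Q^N_\beta$ be the law of $\omega^N$ on $\XX$ when the initial positions have
law $\nu^N_\beta$.

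\begin{theorem}\label{thm:canonical}
The sequence $Q^N_0$ is tight. Let $Q^{N_k}_0\to Q_0$ be any weakly convergent
subsequence.
\begin{enumerate}
\item For every $\beta>-b_*$, the laws $Q^{N_k}_\beta$ converge weakly to
\begin{equation}\label{eq:tilt}
dQ_\beta=Z_\beta^{-1}e^{-\beta\E(\omega_0)}dQ_0,
\end{equation}
which is the law of a conservative $\mu_\beta$-solution of \eqref{eq:euler}. Along
the full sequence, $Z^N_\beta\to Z_\beta$ and the law of $\omega^N_0$ converges to
$\mu_\beta$ on $H^{-1-}$.
\item If $-16\pi<\beta\leq-b_*$, then $\nu^N_\beta$ is well defined, but the laws
of $\omega^N_0$ have no tight subsequence on $H^{-1-}$.
\item If $\beta\leq-16\pi$, then $Z^N_\beta=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:micro}
For $N$ large, $\E_N$ has a continuous density $q_N$ under Lebesgue measure, and
$q_N\to q$ uniformly on $\R$. Moreover, for every $E\in\R$:
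\begin{enumerate}
\item For $N$ large, normalized Lebesgue measure on $\set{|\E_N-E|\leq\delta}$
converges weakly, as $\delta\to0$, to a probability measure $\nu^{N,E}$ carried by
$O\cap\set{\E_N=E}$. System \eqref{eq:pv} is globally solvable $\nu^{N,E}$-almost
everywhere and preserves $\nu^{N,E}$.
\item Under $\nu^{N,E}$, the law of $\omega^N_0$ converges on $H^{-1-}$ to an
admissible measure $\mu^E$, characterized by
\begin{equation}\label{eq:muE}
\int e^{i\brak{\omega,\phi}}d\mu^E
=\lim_{\delta\to0}\EE_{\mu_0}\Big[e^{i\brak{\omega,\phi}}\,\Big|\,|\E-E|\leq\delta\Big],
\qquad\phi\in\D.
\end{equation}
\item Under $\nu^{N,E}$, the laws of $\omega^N$ are tight on $\XX$. Every limit
point is the law of a $\mu^E$-solution of \eqref{eq:euler} such that, for each $t$,
$\E(\omega_t)=E$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
In both theorems, convergence along a subsequence can be realized almost surely on
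one probability space, which is how the result of \cite{GLR} is stated; see the
proof of Proposition \ref{prop:limit}. Also, \eqref{eq:tilt} can be inverted. Hence
the full sequence $Q^N_\beta$ converges either for all $\beta>-b_*$ or for none.
\end{remark}

\section{Fluctuation Bounds}\label{sec:bounds}

\subsection{Moments of Fluctuation Fields}
The following notion lets us treat both ensembles together.

\begin{definition}
A sequence of probability measures $\nu^N$ on $D^N$ is dominated if, for some
$r\in(1,\infty)$, all its marginals on at most $3N/4$ vortices have densities whose
$L^r$ norms are bounded uniformly for $N$ large. We write $r'=r/(r-1)$.
\end{definition}

\begin{lemma}\label{lem:moments}
Let $\nu^N$ be dominated, $p\geq2$ and $s>1$. For $N$ large,
\begin{gather*}
\int\norm{\omega^N}_{H^{-s}}^pd\nu^N\leq C,\qquad
\norm{J^N(f)}_{L^p(\nu^N)}\leq C\norm{f}_{pr'},\\
\Big\|L^N(\psi)-\int_D\psi\Big\|_{L^p(\nu^N)}\leq CN^{-1/2}\norm{\psi}_{pr'}.
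\end{gather*}
\end{lemma}

\begin{proof}
Partition the indices into three neutral blocks $I_1,I_2,I_3$, each of size at
least $N/4$. Write $J_I$ for the sum $J^N$ restricted to $i,j\in I$. Then
\begin{equation*}
J^N=J_{I_1\cup I_2}+J_{I_1\cup I_3}+J_{I_2\cup I_3}-J_{I_1}-J_{I_2}-J_{I_3},
\end{equation*}
and $\omega^N$, $L^N(M\psi)$ are sums over the three blocks. Each piece involves a
neutral set $I$ of at most $3N/4$ indices. By H\"older's inequality it suffices to
bound it in $L^{pr'}$ of Lebesgue measure.

For $L^N(M\psi)$ this is \eqref{eq:burk}. The same holds for $\omega^N$, since
$\sum_I\xi_i\delta_{x_i}=\sum_I\xi_i(\delta_{x_i}-dx)$ and
$\norm{\delta_x}_{H^{-s}}\leq C$. For $J_I$ we may assume $f$ symmetric and use
Hoeffding's decomposition $f(x,y)=f_2(x,y)+f_1(x)+f_1(y)$. Here
$f_1=\int_Df(\cdot,y)dy-\frac12\int_{D^2}f$, and $f_2$ has zero average in each
variable. By neutrality,
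\begin{equation*}
J_I(f)=\frac2N\sum_{j\in I}\xi_j\sum_{i\in I,\,i<j}\xi_if_2(x_i,x_j)
-\frac2N\sum_{i\in I}f_1(x_i).
\end{equation*}
The last term is bounded by the triangle inequality. For the first, apply
\eqref{eq:burk} to the sum over $j$, and then, with $x_j$ fixed, to the sum
over $i$.
\end{proof}

\subsection{The Mean Field Inequality}
To prove sharpness we also need a screened interaction. For $m\geq0$ let
$W_m=(m^2-\Delta)^{-1}$ with Dirichlet conditions, and
\begin{equation*}
\A_m(u)=\int_D|\nabla u|^2+m^2u^2,\qquad
b_m=\inf_{0\neq u\in H^1_0(D)}\frac{\A_m(u)}{\Lambda(u)}.
\end{equation*}
Thus $W_0=G$ and $b_0=b_*$. We use the inequality of Carleson and Chang \cite{CC}.
Combined with Schwarz symmetrization, it states that
\begin{equation}\label{eq:cc}
\int_{\set{v>0}}e^v\leq\abs{\set{v>0}}\exp\pa{1+\frac{\norm{\nabla v}_2^2}{16\pi}},
\qquad0\leq v\in H^1_0(D).
\end{equation}

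\begin{lemma}\label{lem:mt}
Let $\vartheta=32\pi e^2/(\lambda_1+m^2)$. For all $u\in H^1_0(D)$,
\begin{equation}\label{eq:mt}
\Lambda(u)\leq\frac{\A_m(u)}{16\pi}+2\log\max(1,\vartheta).
\end{equation}
Moreover $b_m\leq16\pi$, with equality if $\vartheta\leq1$.
\end{lemma}

\begin{proof}
Write $k(t)=\cosh t-1$ and $a=\A_m/16\pi$. For $0\leq v\in H^1_0$ let
$v_1=\min(v,1)$ and $v_2=v-v_1$, so that $a(v_1)+a(v_2)\leq a(v)$. We have
$k(v)\leq v_1^2$ on $\set{v\leq1}$, and $k(v)\leq\frac e2e^{v_2}$ on $\set{v>1}$.
By \eqref{eq:cc} for $v_2$ and Poincar\'e's inequality for $v_1$,
\begin{equation*}
4\int_Dk(v)\leq2e^2\norm{v_1}_2^2\,e^{a(v_2)}
\leq\vartheta\,a(v_1)e^{a(v_2)}\leq\vartheta\big(e^{a(v)}-1\big).
\end{equation*}
For $s,t\geq0$ one has $k(s-t)\leq k(s)+k(t)$ and
$k(s+t)\leq2k(s)+2k(t)+2k(s)k(t)$. Hence, with $K_\pm=\int_Dk(u_\pm)$,
\begin{multline*}
e^{\Lambda(u)}=\int_{D^2}\cosh(u(x)-u(y))\,dxdy\leq1+4K_++4K_-+4K_+K_-\\
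\leq(1+4K_+)(1+4K_-)\leq\max(1,\vartheta)^2e^{a(u_+)+a(u_-)}.
\end{multline*}
This is \eqref{eq:mt}. Finally, take a disc $B(x_0,r_0)\Subset D$ and
$u=4\min\big(L,\log_+\frac{r_0}{|x-x_0|}\big)$. As $L\to\infty$ we have
$\A_m(u)=32\pi L+O(1)$ and $\Lambda(u)\geq2L-O(1)$, so $b_m\leq16\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
The last claim and the bound $b_*\leq16\pi$ are in Lemma \ref{lem:mt}. Expand
$\cosh$ in the formula for $e^{\Lambda(u)}$, and bound the terms of order at least
four by applying \eqref{eq:mt} to $u/\norm{\nabla u}_2$. This gives
\begin{equation}\label{eq:taylor}
\Lambda(u)=\Var u+O\big(\norm{\nabla u}_2^4\big)
\qquad\text{for }\norm{\nabla u}_2\leq1,
\end{equation}
and hence $b_*\leq\lambda_*$.

Suppose $b_*<\min(16\pi,\lambda_*)$, and let $u_n$ be a minimizing sequence. By
\eqref{eq:mt} it is bounded in $H^1_0$, so we may assume $u_n\to u$ weakly and
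almost everywhere. By \eqref{eq:cc} the functions $e^{\pm u_n}$ are bounded in
$L^2$, so $\Lambda(u_n)\to\Lambda(u)$. If $u=0$, then $\norm{\nabla u_n}_2\to0$,
and \eqref{eq:taylor} gives $b_*\geq\lambda_*$, a contradiction. So $u\neq0$ is a
minimizer.

It remains to prove $b_*>8\pi$. Let $u\neq0$, and let $f_\pm$ be the decreasing
rearrangements of $u_\pm$ on $(0,1)$. By the P\'olya-Szeg\H{o} inequality,
$\sum_\pm\int_0^14\pi\alpha f_\pm'(\alpha)^2d\alpha\leq\norm{\nabla u}_2^2$. On the
round sphere $\mathbb S$ of unit area, let $\alpha$ be the area of the polar cap
above a given point. The function $w=f_+(\alpha)-f_-(1-\alpha)$ is equimeasurable
with $u$, and
\begin{equation*}
\int_{\mathbb S}|\nabla w|^2
=\sum_\pm\int_0^14\pi\alpha(1-\alpha)f_\pm'(\alpha)^2d\alpha<\norm{\nabla u}_2^2 .
\end{equation*}
Onofri's inequality \cite{Ono} states that
$\log\int_{\mathbb S}e^w\leq\int_{\mathbb S}w+\frac1{16\pi}\int_{\mathbb S}|\nabla w|^2$.
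Applied to $\pm w$, it gives $8\pi\Lambda(u)<\norm{\nabla u}_2^2$. The spectral gap
of $\mathbb S$ is $8\pi$, so also $8\pi\Var u<\norm{\nabla u}_2^2$, and thus
$\lambda_*>8\pi$. Since $b_*$ is either attained or equal to
$\min(16\pi,\lambda_*)$, it exceeds $8\pi$.
\end{proof}

We shall use the definition of $b_m$ in dual form. Let $\rho_1,\dots,\rho_N$ be
bounded probability densities and $\sigma=\frac1N\sum_i\xi_i\rho_i$. Apply
\eqref{eq:entropyineq} to $\rho_i$ and $\xi_iu$, with $u=b_mW_m\sigma$, and sum:
\begin{equation}\label{eq:dual}
\sum_i\Ent(\rho_i)\geq N\brak{\sigma,u}-\frac N2\Lambda(u)
\geq N\brak{\sigma,u}-\frac{N\A_m(u)}{2b_m}=\frac{Nb_m}2\brak{\sigma,W_m\sigma}.
\end{equation}

\subsection{Potential Splitting and Entropy Decomposition}
Set
\begin{equation*}
U_m=\frac1N\sum_{i<j}\xi_i\xi_jW_m(x_i,x_j).
\end{equation*}
We begin with a rough bound. Its first half is the argument of \cite{CLMP,Kie}, and
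its second half uses Onsager's electrostatic inequality \cite{Ons39}.

\begin{lemma}\label{lem:rough}
If $m\geq0$ and $0\leq b<16\pi$, then $\int_{D^N}e^{bU_m}d\x\leq C^N$. If $b<0$ and
$N\geq|b|$, then $\int_{D^N}e^{bU_0}d\x\leq(CN)^N$.
\end{lemma}

\begin{proof}
Let $b\geq0$ and $n=N/2$. Since $0\leq W_m\leq G$, we may drop the pairs of
opposite sign. By \eqref{eq:green} and the arithmetic-geometric mean inequality,
each species then contributes at most
\begin{equation*}
\int_{D^n}\prod_{i<j}\Big(\frac R{|x_i-x_j|}\Big)^{\frac b{4\pi n}}
\leq\frac1n\sum_i\int_{D^n}\prod_{j\neq i}\Big(\frac R{|x_i-x_j|}\Big)^{\frac b{8\pi}}
\leq C^n .
\end{equation*}

Let $b<0$. Put $n_i=\min_{j\neq i}|x_i-x_j|$ and $r_i=\frac12\min(d(x_i),n_i)$. Let
$\sigma_i$ be the uniform probability on the circle of center $x_i$ and radius
$r_i$. By the mean value property, $\brak{\sigma_i,G\sigma_j}=G(x_i,x_j)$ for
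$i\neq j$, and $\brak{\sigma_i,G\sigma_i}\leq\frac1{2\pi}\log(R/r_i)$. Positivity
of $G$, tested on $\sum_i\xi_i\sigma_i$, gives
$-U_0\leq\frac1{4\pi N}\sum_i\log(R/r_i)$. Hence
\begin{equation*}
e^{bU_0}\leq2^N\prod_i(R/d(x_i))^{1/4}\prod_i(R/n_i)^{1/4}.
\end{equation*}
The square of the first product has integral at most $C^N$. For the second, join
each point to its nearest neighbour. Almost everywhere this produces one of at most
$N^N$ forests, and each edge is used at most twice. So the square of the second
product is at most $\prod R/|x_i-x_j|$, taken over the edges. For a fixed forest,
integrating from the leaves gives at most $C^N$. We conclude by the Cauchy-Schwarz
inequality.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $m\geq0$ and $0\leq b<b_m$, or let $m=0$ and $b<0$. Then
$\limsup_{N\to\infty}\int_{D^N}e^{bU_m}d\x<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting the potential.} Let $h_t$ be the Dirichlet heat kernel. Set
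\begin{equation*}
G_0=\int_1^\infty e^{-m^2t}h_t\,dt,\qquad
G_k=\int_{e^{-k}}^{e^{1-k}}e^{-m^2t}h_t\,dt\quad(k\geq1),
\end{equation*}
so that $W_m=\sum_{k\geq0}G_k$. Recall that
$0\leq h_t(x,y)\leq\frac1{4\pi t}e^{-|x-y|^2/4t}$, and $h_t\leq Ce^{-\lambda_1t}$
for $t\geq1$. Each $G_k$ is thus positive semidefinite, satisfies
$0\leq G_k\leq C$, and has operator norm at most $Ce^{-k}$ on $L^2$.

For a signed measure $S$ define the Hilbert seminorm $|S|_k=\brak{S,G_kS}^{1/2}$.
By Cauchy-Schwarz, $\norm{G_kS}_\infty\leq C|S|_k$ and
$\norm{G_kS}_2\leq Ce^{-k/2}|S|_k$. Hence
\begin{equation}\label{eq:scales}
\norm{G_kS}_p\leq Ce^{-k/p}|S|_k,\qquad2\leq p\leq\infty,
\end{equation}
with $C$ independent of $k$ and $p$.

Let $K=N^2$ and $W=\sum_{k\leq K}G_k$. Define $U$ as $U_m$, with $W$ in place of
$W_m$. The heat kernel bound gives $0\leq W_m-W\leq e^{-K}|x-y|^{-2}$. Therefore
$|U_m-U|\leq Ne^{-K/2}$ when all mutual distances exceed $e^{-K/4}$. The remaining
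configurations have measure at most $2N^2e^{-N^2/2}$. By H\"older's inequality and
Lemma \ref{lem:rough}, applied with a slightly larger $|b|$, their contribution to
$\int e^{bU_m}$ tends to zero. It therefore suffices to bound $\int e^{bU}d\x$.

\emph{Step 2: revealing the vortices.} Let $\EE$ denote expectation under the
probability density proportional to $e^{bU}$. Let $\rho_j$ be the conditional
density of $x_j$ given $x_1,\dots,x_{j-1}$. It is bounded, because $U$ is. The
chain rule for entropy gives
\begin{equation}\label{eq:chain}
\log\int_{D^N}e^{bU}d\x=b\,\EE U-\mathcal H,\qquad
\mathcal H=\sum_j\EE\Ent(\rho_j)\in[0,\infty).
\end{equation}
The process $S_j=\sum_{i\leq j}\xi_i(\delta_{x_i}-\rho_i)$ is a martingale, and its
increments are bounded in $|\cdot|_k$ uniformly in $k$. By \eqref{eq:burk},
\begin{equation}\label{eq:martingale}
\EE|S_j|_k^p\leq C_pN^{p/2}\qquad\text{for all }j,k\text{ and }p\geq2.
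\end{equation}
Put $v_j=\frac bN\xi_jWS_{j-1}$, so that $\EE\int_Dv_j=0$. For $i<j$ we have
$\EE W(x_i,x_j)=\EE\brak{\delta_{x_i},W\rho_j}$. Therefore
\begin{equation}\label{eq:split}
b\,\EE U=\EE\Big[\frac bN\sum_{i<j}\xi_i\xi_j\brak{\rho_i,W\rho_j}\Big]
+\sum_j\EE\brak{\rho_j-1,v_j}.
\end{equation}

\emph{Step 3: the predictable part.} With $\sigma=\frac1N\sum_i\xi_i\rho_i$, the
expression in square brackets equals
\begin{equation*}
\frac{bN}2\brak{\sigma,W\sigma}-\frac b{2N}\sum_i\brak{\rho_i,W\rho_i}.
\end{equation*}
As quadratic forms, $0\leq W\leq W_m$. If $b\geq0$, then \eqref{eq:dual}, applied
to each realization of the $\rho_i$, bounds this expression by
$\frac b{b_m}\sum_i\Ent(\rho_i)$. If $b<0$, it is at most
$\frac{|b|}{2N}\sum_i(\Ent(\rho_i)+C)$, because \eqref{eq:entropyineq} and
\eqref{eq:green} give $\norm{G\rho_i}_\infty\leq\Ent(\rho_i)+C$. In both cases
there is $\epsilon>0$ such that, for $N$ large, the first term of \eqref{eq:split}
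is at most $(1-\epsilon)\mathcal H+C$.

\emph{Step 4: the martingale part.} For $\eta>0$ let
$\Gamma_j=\set{\max_{k\leq K}|S_{j-1}|_k\leq\eta N}$. On $\Gamma_j$, summing
\eqref{eq:scales} over $k$ gives $\norm{v_j}_p\leq Cp\eta$ for all $p\geq2$.
Expanding the exponential, we can fix $\eta$, independently of $N$, so that
$\int_De^{2|v_j|/\epsilon}\leq4$ on $\Gamma_j$. On this event,
\eqref{eq:entropyineq} and $\log t\leq t-1$ yield
\begin{multline*}
\brak{\rho_j-1,v_j}-\epsilon\Ent(\rho_j)
\leq\epsilon\int_D\pa{e^{v_j/\epsilon}-1-\frac{v_j}\epsilon}\\
\leq\frac1{2\epsilon}\int_Dv_j^2e^{|v_j|/\epsilon}
\leq\frac1\epsilon\norm{v_j}_4^2 .
\end{multline*}
By \eqref{eq:scales} and \eqref{eq:martingale},
\begin{equation*}
\pa{\EE\norm{v_j}_4^2}^{1/2}\leq\frac CN\sum_{k\geq0}e^{-k/4}\sqrt N\leq\frac C{\sqrt N}.
\end{equation*}
Outside $\Gamma_j$ we use $|\brak{\rho_j-1,v_j}|\leq2\norm{v_j}_\infty\leq CK$. By
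\eqref{eq:martingale} with $p=10$, the complement of $\Gamma_j$ has probability at
most $CKN^{-5}$. Summing over $j$,
\begin{equation*}
\sum_j\EE\brak{\rho_j-1,v_j}\leq\epsilon\mathcal H+C+CK^2N^{-4}
\leq\epsilon\mathcal H+C.
\end{equation*}
Thus $b\,\EE U\leq\mathcal H+C$, and \eqref{eq:chain} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
We have $\E_N=U_0+\frac12L^N(\gamma)$, and $\gamma$ is bounded above. For
$\beta\leq0$ the claim thus follows from Proposition \ref{prop:uniform}. For
$0<\beta\leq N$, the inequalities of Cauchy-Schwarz and Jensen give
$(Z^N_\beta)^2\leq(\int_De^{-\gamma})^\beta\int e^{-2\beta U_0}d\x$. This is bounded
for $N$ large, by \eqref{eq:green} and the same Proposition.
\end{proof}

\subsection{Oscillatory Interaction Bounds}
For integers $n,\ell\geq1$ and $s>0$ let
\begin{equation*}
A_{n,\ell}(s)=\sup_{|a|,|a'|\leq1}\Big|\int_{D^n\times D^\ell}a(\x)a'(\y)
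\exp\Big(is\sum_{i\leq n,\,j\leq\ell}G(x_i,y_j)\Big)d\x d\y\Big|,
\end{equation*}
where $a,a'$ are measurable and complex-valued. Freezing a variable only changes
the amplitudes $a,a'$, so $A_{n,\ell}$ is nonincreasing in $n$ and in $\ell$. We
first treat high frequencies.

\begin{lemma}\label{lem:high}
There is $\ell_0$ such that $A_{\ell_0,\ell_0}(s)\leq Cs^{-4}$ for all $s>0$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. The Jacobian of $\Phi$ is bounded and can be
absorbed in the amplitudes, so we replace $D,G$ with $\DD,G_\DD$.

For $\z,\w\in\DD^5\subset\R^{10}$ let
$\Theta(\z,\w)=\sum_{i,j\leq5}G_\DD(z_i,w_j)$. Let
$\Theta''=\nabla_\z\nabla_\w\Theta$ be its $10\times10$ mixed Hessian. Then
$\det\Theta''$ is a rational function of the real coordinates. It is not
identically zero. Indeed, if the $z_i$ are distinct and $w_i\to z_i$, both singular
values of each diagonal $2\times2$ block diverge, while the other blocks stay
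bounded.

For small $\eta>0$, call $(\z,\w)$ \emph{good} if $|\det\Theta''|\geq\eta$, all
$|z_i-w_j|\geq\eta$, and all ten points are at distance at least $\eta$ from
$\partial\DD$. For a nonzero polynomial $P$, the part of $\set{|P|\leq\eta}$ in a
fixed ball has measure $O(\eta^\kappa)$ for some $\kappa>0$ \cite{CW}. Apply this
to the numerator of $\det\Theta''$, whose denominator is bounded. It follows that
the points which are not good have measure at most $C\eta^\kappa$, for some
$\kappa\in(0,1]$.

Let $B,B'\subset\R^{10}$ be cubes of side $\eta^{23}$ such that $B\times B'$
contains a good point. We claim that, for an absolute constant $L$ and all
$|a|,|a'|\leq1$,
\begin{equation}\label{eq:cube}
\Big|\int_{B\times B'}a(\z)a'(\w)e^{is\Theta}d\z d\w\Big|
\leq C\eta^{-L}s^{-5}|B||B'|.
\end{equation}
Let $2B$ be the concentric double of $B$. On $2B\times B'$, derivatives of $\Theta$
of order $k\geq1$ are $O(\eta^{-k})$. At the good point, the least singular value
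of $\Theta''$ is therefore at least $c\eta^{19}$. On the other hand, $\Theta''$
varies by $O(\eta^{20})$ on $2B\times B'$. So, for distinct $\w,\w'\in B'$, the
phase
\begin{equation*}
\z\mapsto\frac{\Theta(\z,\w)-\Theta(\z,\w')}{|\w-\w'|}
\end{equation*}
has gradient of length at least $c\eta^{19}$ on $2B$, and its derivatives of order
$k$ are $O(\eta^{-k-1})$. Let $\chi\geq0$ be a fixed bump function, rescaled to
equal $1$ on $B$ and to be supported in $2B$. Eleven integrations by parts give
\begin{equation*}
\Big|\int\chi(\z)e^{is(\Theta(\z,\w)-\Theta(\z,\w'))}d\z\Big|
\leq C\eta^{-L'}(1+s|\w-\w'|)^{-11}
\end{equation*}
for an absolute constant $L'$. By Cauchy-Schwarz in $\z$, the square of the
left-hand side of \eqref{eq:cube} is at most $|B|$ times the integral of this bound
over $B'\times B'$. That integral is $O(\eta^{-L'}s^{-10})$. Since $|B|$ and $|B'|$
are powers of $\eta$, \eqref{eq:cube} follows.

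Now let $\ell_0=5h$, and divide the variables into $h$ groups of the form
$(\z,\w)$. Extend the amplitudes by zero, and tile the space with a grid of side
$\eta^{23}$. Each tile is a product of $h$ sets $B\times B'$. If one of these
contains a good point, freeze the other groups. Their interaction with the chosen
group is absorbed in $a$ and $a'$, so \eqref{eq:cube} applies. Such tiles
contribute at most $C_h\eta^{-L}s^{-5}$ in total. In the other tiles no group is
good, so they contribute at most $(C\eta^\kappa)^h$. Choose $\eta=s^{-1/L}$ and
$h\geq4L/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
By conjugation and the trivial bound, we may assume $t\geq32$. Let $s=t/N$ and
$n=\lfloor N/16\rfloor$. The set $I$ contains $2n$ vortices of the same sign.
Divide them into two groups of $n$ and freeze all other vortices. This bounds the
integral by $A_{n,n}(s)$, so we must show that $A_{n,n}(s)^2\leq Ct^{-4}$.

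For $\ell\leq n$, let $y_1,y_1',\dots,y_\ell,y_\ell'$ be independent and uniform in
$D$. Set
\begin{equation*}
\Psi(x)=\sum_{j\leq\ell}\big(G(x,y_j)-G(x,y_j')\big),\qquad
V=1-\Big|\int_De^{is\Psi}dx\Big|^2 .
\end{equation*}
Apply Cauchy-Schwarz in $\x$ and expand the square. This gives
\begin{equation}\label{eq:symm}
A_{n,n}(s)^2\leq A_{n,\ell}(s)^2\leq\EE\Big|\int_De^{is\Psi}dx\Big|^n
\leq\EE e^{-nV/2}.
\end{equation}

\emph{Case 1: $32\leq t\leq N^{3/4}$.} Here $s\leq t^{-1/3}$. Take
$\ell=\lfloor1/s\rfloor$, so that $1/(2s)\leq\ell\leq n$. From
$V=\int_{D^2}\big(1-\cos(s\Psi(x)-s\Psi(x'))\big)dxdx'$ we get
\begin{equation}\label{eq:Vlower}
V\geq s^2\Var\Psi-s^4\norm{\Psi}_4^4 .
\end{equation}
We have $\Var\Psi\geq|X|^2$, where $X=(\brak{\Psi,\psi_k})_{k\leq48}$. The vector
$X$ is the sum of the $\ell$ independent, identically distributed vectors
$\big(\kappa_k(\psi_k(y_j)-\psi_k(y_j'))\big)_{k\leq48}$. These are centered, with
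nondegenerate covariance. Their characteristic function $\varphi$ thus satisfies
$|\varphi(\theta)|\leq e^{-c|\theta|^2}$ for $|\theta|\leq c$. For $r\geq1$,
Esseen's concentration inequality \cite{Ess} gives
\begin{equation*}
\PP(|X|\leq r)\leq Cr^{48}\int_{|\theta|\leq c/r}|\varphi(\theta)|^\ell d\theta
\leq C(r^2/\ell)^{24}.
\end{equation*}
Choosing $r^2=2\ell t^{-1/6}\geq1$, we find
$\PP(\Var\Psi\leq2\ell t^{-1/6})\leq Ct^{-4}$.

Next, \eqref{eq:burk} and \eqref{eq:green} give
$\EE\norm{\Psi}_4^{96}\leq\int_D\EE|\Psi(x)|^{96}dx\leq C\ell^{48}$. Hence
\begin{equation*}
\PP\big(s^2\norm{\Psi}_4^4>\ell t^{-1/6}\big)
\leq C(s^2\ell\,t^{1/6})^{24}\leq Ct^{-4}.
\end{equation*}
Outside these two events, \eqref{eq:Vlower} gives
$nV\geq ns^2\ell\,t^{-1/6}\geq ct^{5/6}$. The claim follows from \eqref{eq:symm}.

\emph{Case 2: $N^{3/4}\leq t\leq N^2$.} Here $s\geq N^{-1/4}$. Take $\ell=64$ and
$r=N^{-1/8}$. Form a graph whose vertices are the $128$ points $y_j,y_j'$ and the
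boundary $\partial D$, joining vertices at distance less than $r$. If none of the
points is isolated, the graph contains a forest with $64$ edges. Integrate from the
leaves, taking $\partial D$ as a root. Each edge costs a factor $Cr$, so this event
has probability at most $Cr^{64}=CN^{-8}$.

Otherwise, let $y$ be an isolated point. By \eqref{eq:green} and
\eqref{eq:gradgreen}, on the disc $|x-y|\leq r/2$ we can write
$\Psi=\pm\frac1{2\pi}\log|x-y|+\tilde\Psi$ with $|\nabla\tilde\Psi|\leq C/r$. Fix a
small constant $\delta>0$. On the annulus $\delta r\leq|x-y|\leq2\delta r$, the
radial derivative of $\Psi$ then has constant sign and modulus between $c/r$ and
$C/r$. Along each ray, $\Psi$ thus covers an interval $\mathcal I$ of length at
least $c$. For every $\theta\in\R$,
\begin{equation*}
\int_{\mathcal I}\big(1-\cos(s\tau-\theta)\big)d\tau
\geq|\mathcal I|-\frac2s\abs{\sin\frac{s|\mathcal I|}2}\geq c\min(1,s^2).
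\end{equation*}
Changing variables along the rays, we obtain
\begin{equation*}
V\geq1-\Big|\int_De^{is\Psi}\Big|
=\min_\theta\int_D\big(1-\cos(s\Psi-\theta)\big)
\geq cr^2\min(1,s^2)\geq cN^{-3/4}.
\end{equation*}
So the right-hand side of \eqref{eq:symm} is at most
$CN^{-8}+e^{-cN^{1/4}}\leq Ct^{-4}$.

\emph{Case 3: $t\geq N^2$.} Here $s\geq\sqrt t$. For $n\geq\ell_0$, Lemma
\ref{lem:high} gives $A_{n,n}(s)\leq Cs^{-4}\leq Ct^{-2}$.
\end{proof}

\section{Limit Theorems for Point Vortex Flows}

We first run the compactness scheme of \cite{Fla,GLR} for an arbitrary dominated
sequence $\nu^N$ of invariant measures of \eqref{eq:pv}. Invariance includes almost
sure global existence. We denote by $Q^N$ the law of $\omega^N$ on $\XX$.

\subsection{Compactness}

\begin{proposition}\label{prop:tight}
If $\nu^N$ is dominated and invariant, then $Q^N$ is tight.
\end{proposition}

\begin{proof}
Let $p\geq2$. By \eqref{eq:discrete}, \eqref{eq:Fphi}, stationarity and Lemma
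\ref{lem:moments},
\begin{equation*}
\norm{\brak{\omega^N_t-\omega^N_{t'},\phi}}_{L^p(\nu^N)}
\leq C|t-t'|\norm{\phi}_{C^2},\qquad\phi\in\D.
\end{equation*}
Let $(\phi_k)\subset\D$ be an orthonormal basis of $H^6_0(D)$. The embedding
$H^6_0\subset H^4_0$ is Hilbert-Schmidt and $H^4_0\subset C^2(\bar D)$, so
$\sum_k\norm{\phi_k}_{C^2}^2<\infty$. Minkowski's inequality then gives
$\EE\norm{\omega^N_t-\omega^N_{t'}}_{H^{-6}}^p\leq C|t-t'|^p$.

For $1<s'<s<3/2$ we have $H^{-s}=[H^{-s'},H^{-6}]_\theta$ for some
$\theta\in(0,1)$ \cite[Chapter 1]{LM}. With the bound in $H^{-s'}$ from Lemma
\ref{lem:moments}, this yields
\begin{equation*}
\EE\norm{\omega^N_t-\omega^N_{t'}}_{H^{-s}}^p\leq C|t-t'|^{\theta p}.
\end{equation*}
Take $p>1/\theta$. By Kolmogorov's criterion, on each bounded time interval
$\omega^N$ is bounded in probability in a space of $H^{-s}$-valued H\"older
functions. The embedding $H^{-s}\subset H^{-s''}$ is compact for $s''>s$, and $s$
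can be taken arbitrarily close to $1$. Tightness on $\XX$ follows from the
Arzel\`a-Ascoli theorem.
\end{proof}

\subsection{Passage to the Limit}

\begin{proposition}\label{prop:limit}
Let $\nu^N$ be dominated and invariant, and let $Q^N\to Q$ along a subsequence.
Then the single-time law $\mu$ of $Q$ is admissible, and $Q$ is the law of a
conservative $\mu$-solution $\omega$. Along the same subsequence,
$(\omega^N,\E_N)\to(\omega,\E(\omega_0))$ in law on $\XX\times\R$.
\end{proposition}

\begin{proof}
Stationarity passes to the limit. By Skorokhod's theorem we may assume that
$\omega^N\to\omega$ almost surely in $\XX$. Enlarge the probability space, and
sample the initial positions from their conditional law given $\omega^N$. Then
$\omega^N$ is the fluctuation field of a solution of \eqref{eq:pv} with initial law
$\nu^N$.

For $f\in\D_2$ we have
$J^N_t(f)=\brak{\omega^N_t\otimes\omega^N_t,f}\to\brak{\omega_t\otimes\omega_t,f}$
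almost surely. By Lemma \ref{lem:moments}, $J^N_t(f)$ is bounded in $L^2$ by
$C\norm{f}_{2r'}$. Hence the convergence also holds in $L^1$, and Fatou's lemma
shows that $\mu$ is admissible with $p=2r'$.

Now let $f\in L^{2r'}(D^2)$. For any $f'\in\D_2$,
\begin{equation*}
\limsup_N\EE\abs{J^N_t(f)-I^2_{\omega_t}(f)}\leq C\norm{f-f'}_{2r'}.
\end{equation*}
By density, $J^N_t(f)\to I^2_{\omega_t}(f)$ in $L^1$ for each $t$, with a bound
uniform in $t$ and $N$. Lemma \ref{lem:moments} also gives $L^N_t(f_\phi)\to0$ and
$L^N_t(\gamma)\to\int_D\gamma$ in $L^1$, uniformly in $t$.

Integrate the first identity of \eqref{eq:discrete} in time and let $N\to\infty$.
This gives \eqref{eq:weak} almost surely for each $t$, and then for all $t$ by
continuity of both sides. The second identity gives $\E_N\to\E(\omega_t)$ in $L^1$
for every $t$. Since $\E_N$ does not depend on $t$, the remaining claims follow.
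\end{proof}

Lebesgue measure is dominated and invariant. Under it, the classical Central Limit
Theorem shows that $\brak{\omega^N_0,\phi}$ converges to a centered Gaussian of
variance $\Var\phi$. So every limit point has single-time law $\mu_0$. By
Propositions \ref{prop:tight} and \ref{prop:limit}, along the full sequence,
\begin{equation}\label{eq:joint}
(\omega^N_0,\E_N)\text{ under }d\x\quad\text{converges in law to}\quad
(\omega,\E(\omega))\text{ under }\mu_0 .
\end{equation}

\subsection{Canonical Ensembles}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Tightness of $Q^N_0$ is a case of Proposition \ref{prop:tight}.

(1) Choose $r>1$ with $r\beta>-b_*$. By Theorem \ref{thm:partition},
$e^{-\beta\E_N}$ is bounded in $L^r(d\x)$ for $N$ large, and hence uniformly
integrable. So \eqref{eq:joint} gives $Z^N_\beta\to Z_\beta$ and the convergence at
fixed time. In the same way, Proposition \ref{prop:limit} gives, for
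$F\in C_b(\XX)$,
\begin{equation*}
\int F(\omega^{N_k})e^{-\beta\E_{N_k}}d\x\to
\int F(\omega)e^{-\beta\E(\omega_0)}dQ_0 .
\end{equation*}
Thus $Q^{N_k}_\beta\to Q_\beta$. The densities of $\nu^N_\beta$ are bounded in
$L^r$, and so are those of their marginals. Hence $\nu^N_\beta$ is dominated and
invariant, and Proposition \ref{prop:limit} applies to $Q_\beta$.

(2) Let $b=-\beta\in[b_*,16\pi)$. Lemma \ref{lem:rough} gives $Z^N_\beta<\infty$.
Suppose that $\omega^N_0$ is tight along a subsequence, to which we restrict. Then
there is $L$ such that the event $\Gamma=\{\norm{\omega^N_0}_{H^{-5/4}}\leq L\}$
has $\nu^N_\beta(\Gamma)\geq1/2$.

We first show that $Z^N_\beta$ is bounded. By Lemma \ref{lem:mt} we can fix $m$
with $b_m=16\pi$. The kernel $G-W_m=m^2GW_m$ is bounded and nonnegative, and it is
at most $m^2G^2$ as an operator. Also, $G$ maps $L^2$ continuously into
$H^2\cap H^1_0\subset H^{5/4}_0$. By duality,
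\begin{equation*}
U_0-U_m\leq\frac12\brak{\omega^N_0,(G-W_m)\omega^N_0}
\leq\frac{m^2}2\norm{G\omega^N_0}_2^2\leq C\norm{\omega^N_0}_{H^{-5/4}}^2 .
\end{equation*}
Hence, by Proposition \ref{prop:uniform},
\begin{equation*}
Z^N_\beta\leq2\int_\Gamma e^{b\E_N}d\x\leq C\int_{D^N}e^{bU_m}d\x\leq C.
\end{equation*}

By \eqref{eq:joint} and Fatou's lemma, $Z_\beta<\infty$, that is $b<\lambda_*$.
Thus $b_*<\min(16\pi,\lambda_*)$. Proposition \ref{prop:threshold} now provides
$u\neq0$ with $\norm{\nabla u}_2^2=b_*\Lambda(u)\leq b\Lambda(u)$. Set
$\rho_\pm=e^{\pm u}/\int_De^{\pm u}\in L^2(D)$ and
$\sigma=\frac12(\rho_+-\rho_-)$. Since $u$ is not constant, $\sigma\neq0$.

Let $P^N$ be the law of independent vortices with density $\rho_+$ or $\rho_-$
according to their sign. Under $P^N$, the mean of $\E_N$ is
$\frac N2\brak{\sigma,G\sigma}+O(1)$. The relative entropy of $P^N$ with respect to
$\nu^N_\beta$ is therefore
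\begin{equation*}
\Ent(P^N|\nu^N_\beta)=\log Z^N_\beta
+N\Big(\brak{\sigma,u}-\frac12\Lambda(u)-\frac b2\brak{\sigma,G\sigma}\Big)+O(1).
\end{equation*}
The bracket is nonpositive, because
$\brak{\sigma,u}\leq\frac b2\brak{\sigma,G\sigma}+\frac1{2b}\norm{\nabla u}_2^2$.
So this relative entropy is bounded.

Choose $\phi\in\D$ with $\brak{\sigma,\phi}=2$, and let
$B_N=\{\brak{\omega^N_0,\phi}\geq\sqrt N\}$. By the law of large numbers,
$P^N(B_N)\to1$. The entropy inequality
\begin{equation*}
P^N(B_N)\log\frac1{\nu^N_\beta(B_N)}\leq\Ent(P^N|\nu^N_\beta)+\log2
\end{equation*}
then gives $\liminf_N\nu^N_\beta(B_N)>0$. This contradicts tightness.

(3) Let $n=N/2$, and confine the two species to two disjoint closed discs in $D$.
There $e^{-\beta\E_N}$ is bounded below by a positive multiple of
$\prod|x_i-x_j|^{\beta/(4\pi n)}$, the product being over pairs of equal sign. The
factor belonging to one species is homogeneous of degree
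$\beta(n-1)/(8\pi)\leq-2(n-1)$ in its $2(n-1)$ relative coordinates. It is
therefore not integrable near the origin.
\end{proof}

\subsection{Microcanonical Ensembles}

\begin{proof}[Proof of Theorem \ref{thm:micro}]
Let $F(\x)=\prod_ia_i(x_i)$, with $a_i\in C(\bar D)$ and $|a_i|\leq1$. By Theorem
\ref{thm:fourier}, the image of $F\,d\x$ under $\E_N$ has the continuous density
\begin{equation}\label{eq:inversion}
q_N^F(E)=\frac1{2\pi}\int_\R e^{-itE}\int_{D^N}Fe^{it\E_N}d\x\,dt .
\end{equation}
For $\phi\in\D$, the function $F=e^{i\brak{\omega^N_0,\phi}}$ has this product
form; we write $q^\phi_N$ for the corresponding density. By \eqref{eq:joint}, the
inner integral in \eqref{eq:inversion} converges for every $t$, and it is bounded
by $C/(1+t^2)$. Dominated convergence gives
\begin{equation}\label{eq:llt}
q^\phi_N\to q^\phi\quad\text{uniformly on }\R,
\end{equation}
where $q^\phi$ is the continuous density of the image of
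$e^{i\brak{\omega,\phi}}d\mu_0$ under $\E$. The case $\phi=0$ is $q_N\to q$. Fix
$E$, and take $N$ so large that $q_N(E)\geq q(E)/2>0$.

(1) Let $\nu_\delta$ be normalized Lebesgue measure on $\set{|\E_N-E|\leq\delta}$.
For $F$ as above, $\int F\,d\nu_\delta\to q^F_N(E)/q_N(E)$ as $\delta\to0$. Such
products span a dense subspace of $C(\bar D^N)$. Hence $\nu_\delta$ converges
weakly to a probability measure $\nu^{N,E}$ on $\bar D^N$.

Fix the positions of at most $3N/4$ vortices. By Theorem \ref{thm:fourier} and
Fourier inversion, the conditional density of $\E_N$ under Lebesgue measure is at
most $C$. The corresponding marginal of $\nu_\delta$ thus has density at most
$2\delta C/\int_{E-\delta}^{E+\delta}q_N$. Letting $\delta\to0$, the marginal of
$\nu^{N,E}$ has density at most $2C/q(E)$. In particular, the sequence $\nu^{N,E}$
is dominated.

This bound also shows that $\nu^{N,E}$ gives no mass to collisions or to the
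boundary. Since $\E_N$ is continuous on $O$, the measure is carried by
$O\cap\set{\E_N=E}$. If $f\in C_c(O_t)$, then $f$ and $f\circ T_{-t}$ extend by
zero to continuous functions on $\bar D^N$. They have the same integral under
$\nu_\delta$, and hence under $\nu^{N,E}$. Lemma \ref{lem:flow} now gives global
existence and invariance.

(2) By Proposition \ref{prop:tight}, the laws of $\omega^N$, and so those of
$\omega^N_0$, are tight. By \eqref{eq:llt},
\begin{equation*}
\int e^{i\brak{\omega^N_0,\phi}}d\nu^{N,E}
=\frac{q^\phi_N(E)}{q_N(E)}\to\frac{q^\phi(E)}{q(E)} .
\end{equation*}
Since $q^\phi$ and $q$ are continuous, the limit equals the right-hand side of
\eqref{eq:muE}. So the laws of $\omega^N_0$ have a unique limit point $\mu^E$. It
is admissible by Proposition \ref{prop:limit}.

(3) By the same Proposition, every limit point on $\XX$ is the law of a
conservative $\mu^E$-solution, and $\E(\omega_0)$ is the limit in law of $\E_N$.
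Since $\E_N=E$ almost surely, we conclude that, for each $t$, $\E(\omega_t)=E$
almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} S. Albeverio, A.-B. Cruzeiro, \emph{Global flows with invariant
(Gibbs) measures for Euler and Navier-Stokes two dimensional fluids}, Comm. Math.
Phys. 129 (1990).

\bibitem{BG} N. Barashkov, M. Gubinelli, \emph{A variational method for
$\Phi^4_3$}, Duke Math. J. 169 (2020).

\bibitem{Bur} D. L. Burkholder, \emph{Sharp inequalities for martingales and
stochastic integrals}, Ast\'erisque 157--158 (1988).

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, \emph{A
special class of stationary flows for two-dimensional Euler equations: a
statistical mechanics description}, Comm. Math. Phys. 143 (1992).

\bibitem{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm
inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8
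(2001).

\bibitem{CC} L. Carleson, S.-Y. A. Chang, \emph{On the existence of an extremal
function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986).

\bibitem{Cip} F. Cipriano, \emph{The two-dimensional Euler equation: a statistical
study}, Comm. Math. Phys. 201 (1999).

\bibitem{DGR1} M. G. Delgadino, R. Gvalani, M. Rosenzweig, \emph{Sharp mean-field
estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime},
arXiv:2609.02743.

\bibitem{DGR2} M. G. Delgadino, R. Gvalani, M. Rosenzweig, \emph{Sharp partition
function bound for the attractive logarithmic gas}, arXiv:2611.14914.

\bibitem{Don} M. Donati, \emph{Two-dimensional point vortex dynamics in bounded
domains: global existence for almost every initial data}, SIAM J. Math. Anal. 54
(2022).

\bibitem{DE} P. Dupuis, R. S. Ellis, \emph{A Weak Convergence Approach to the
Theory of Large Deviations}, Wiley, 1997.

\bibitem{DP} D. D\"urr, M. Pulvirenti, \emph{On the vortex flow in bounded
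domains}, Comm. Math. Phys. 85 (1982).

\bibitem{EA} J. G. Esler, T. L. Ashbee, \emph{Universal statistics of point vortex
turbulence}, J. Fluid Mech. 779 (2015).

\bibitem{Ess} C.-G. Esseen, \emph{On the Kolmogorov-Rogozin inequality for the
concentration function}, Z. Wahrsch. Verw. Gebiete 5 (1966).

\bibitem{Fla} F. Flandoli, \emph{Weak vorticity formulation of 2D Euler equations
with white noise initial condition}, Comm. Partial Differential Equations 43
(2018).

\bibitem{FL} F. Flandoli, D. Luo, \emph{Energy conditional measures and 2D
turbulence}, J. Math. Phys. 61 (2020), 013101.

\bibitem{Got} F. G\"otze, \emph{Asymptotic expansions for bivariate von Mises
functionals}, Z. Wahrsch. Verw. Gebiete 50 (1979).

\bibitem{Gro} F. Grotto, \emph{Fluctuations of point vortex ensembles at small
negative inverse temperature}, arXiv:2606.22656.

\bibitem{GLR} F. Grotto, E. Luongo, M. Romito, \emph{Gibbs equilibrium
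fluctuations of point vortex dynamics}, Ann. Appl. Probab. 34 (2024), 5426--5461;
arXiv:2308.00163.

\bibitem{GR} F. Grotto, M. Romito, \emph{A central limit theorem for Gibbsian
invariant measures of 2D Euler equations}, Comm. Math. Phys. 376 (2020).

\bibitem{Hor} L. H\"ormander, \emph{Oscillatory integrals and multipliers on
$FL^p$}, Ark. Mat. 11 (1973).

\bibitem{Kie} M. K.-H. Kiessling, \emph{Statistical mechanics of classical
particles with logarithmic interactions}, Comm. Pure Appl. Math. 46 (1993).

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications I}, Springer, 1972.

\bibitem{Lions} P.-L. Lions, \emph{On Euler Equations and Statistical Physics},
Scuola Normale Superiore, Pisa, 1998.

\bibitem{OR} K. A. O'Neil, R. A. Redner, \emph{On the limiting distribution of
pair-summable potential functions in many-particle systems}, J. Stat. Phys. 62
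(1991).

\bibitem{Ono} E. Onofri, \emph{On the positivity of the effective action in a
theory of random surfaces}, Comm. Math. Phys. 86 (1982).

\bibitem{Ons39} L. Onsager, \emph{Electrostatic interaction of molecules}, J.
Phys. Chem. 43 (1939).

\bibitem{Ons49} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento 6,
Suppl. 2 (1949).

\bibitem{PL} Y. B. Pointin, T. S. Lundgren, \emph{Statistical mechanics of
two-dimensional vortices in a bounded container}, Phys. Fluids 19 (1976).

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{RW} Z. Ren, S. Wang, \emph{Size of chaos for Gibbs measures of mean field
interacting diffusions}, 2025.

\bibitem{Sch} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler
equations and concentration-cancellation}, Comm. Partial Differential Equations 20
(1995).

\bibitem{WZ} Z. Wang, X. Zhao, \emph{Uniform partition-function estimates for
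Coulomb modulated energy at all positive temperatures}, arXiv:2609.00867.

\end{thebibliography}

\end{document}
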